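\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\cc}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On L-factors and Howe duality for Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
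\keywords{zeta integrals, Speh representations, Miyawaki lifts, Howe duality}
\subjclass[2020]{22E50 (primary), 11F70 (secondary)}

\begin{abstract}
Let $\pi$ be an approximately tempered generic representation of $\GL_k$ over a $p$-adic field, with $k\ge2$.
We show that for every irreducible representation $\tau$ of $\GL_n$, the greatest common divisor of the Ginzburg--Kaplan zeta integrals of $\Sp(\pi,n)$ and $\tau$ is the Rankin--Selberg factor $L(s,\pi\times\tau)$.
Ito proved this for $k=2$ and generic $\tau$.
We also prove Howe duality for a twisted Jacquet module of $\Sp(\pi,n+l)$ on which $\GL_n\times\GL_{n+kl}$ acts, and we determine the correspondence.
For $k=2$ this gives all irreducible quotients of $\Sp(\pi,m)$ on maximal Levi subgroups, and proves Ito's conjecture on uniqueness and multiplicity one for local Miyawaki lifts.
\end{abstract}

\maketitle

\setcounter{section}{-1}
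\section{Introduction}

The Miyawaki lifting, introduced by Ikeda \cite{Ik} and put in representation-theoretic form by Atobe \cite{At}, uses the restriction of an Ikeda lift to a product of two smaller groups as an integral kernel.
For unitary groups, the component of this kernel at a split place is a Speh representation $\Sp(\pi,n+l)$ of $\GL_{2n+2l}$, where $\pi$ is a generic representation of $\GL_2$.
The local problem is to find its irreducible quotients under $\GL_n\times\GL_{n+2l}$.

Ito \cite{It} approached this problem through the zeta integrals of Ginzburg \cite{Gi} and Kaplan \cite[Appendix C]{CFK}, which are defined for $\pi$ on any $\GL_k$.
For $k=2$, he computed their L-factor for generic representations of $\GL_n$ and showed that local Miyawaki lifts do not vanish.
He left open the L-factor for $k>2$ and for nongeneric representations, and he conjectured that the lift of a unitary representation is unique and occurs with multiplicity one \cite[Conjecture 4.2]{It}.
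We settle these questions, and we extend the branching law to every $k$.

To state the results, let $F$ be a $p$-adic field with residue field of order $q$, and put $G_n=\GL_n(F)$.
Let $k\geq2$, and let $\pi$ be an irreducible generic representation of $G_k$ with central character $\chi_\pi$.
As in \cite{LM,It}, we assume that $\pi$ is approximately tempered (see \S\ref{SS:sp}); this holds when $\pi$ is unitary.
We write $\pi_m=\Sp(\pi,m)$.

We begin with the case of equal rank.
For $W$ in the Shalika model of $\pi_n$ and a matrix coefficient $f$ of a representation $\tau$ of $G_n$, the zeta integral is
$$Z(W,s,f)=\int_{G_n}W(\diag(g,1_{(k-1)n}))f(g)|\det g|^{s-\frac12-\frac{(k-2)n}{2}}dg.$$
If $\tau$ is irreducible, or a product of irreducible representations, these integrals span a fractional ideal of $\cc[q^{-s},q^s]$. Its normalized generator is denoted by $L(\pi;s,\tau)$.

\begin{theo}[Theorem \ref{T:L}]\label{T:int1}
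The factor $L(\pi;s,\tau)$ is multiplicative with respect to parabolic induction in $\tau$.
For every irreducible representation $\tau$ of $G_n$, generic or not,
$$L(\pi;s,\tau)=L(s,\pi\times\tau),$$
where the right-hand side is the factor of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}.
\end{theo}

\begin{rem}
The earlier results are the following.
\begin{itemize}
\item For general $k$, convergence, rationality and the functional equation are in \cite[Appendix C]{CFK}.
That appendix also proves one of the two divisibilities in the multiplicativity, and one of the two divisibilities in the displayed formula for generic $\tau$ (see \cite[Remark 2.2]{It}).
\item For $k=2$, multiplicativity, and the displayed formula for generic $\tau$, are the main results of \cite{It}.
For nongeneric $\tau$, the formula is to our knowledge new even when $k=2$.
\item The analogue for $k=1$ is due to Godement and Jacquet \cite{GJ,Ja}.
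\end{itemize}
\end{rem}

We turn to general rank.
Let $l\ge0$ and $n'=n+kl$, and write the elements of $G_{k(n+l)}$ in $k$ blocks of sizes $n',n,\dots,n$.
Let $N$ be the group of block upper unitriangular matrices $u$ with $u_{12}=0$.
Let $\Omega_{n,l}$ be the normalized twisted Jacquet module of $\pi_{n+l}$ with respect to the character $\psi(\sum_{i=2}^{k-1}\tr u_{i,i+1})$ of $N$, where $\psi$ is a nontrivial character of $F$.
The group $G_n\times G_{n'}$ acts on it through $(g,g')\mapsto\diag(g',g,\dots,g)$.
If $k=2$, then $N$ is trivial and $\Omega_{n,l}$ is the restriction of $\pi_{n+l}$.
We write $\tau_1\boxplus\tau_2$ for the irreducible representation whose Langlands parameter is the sum of those of $\tau_1$ and $\tau_2$.

\begin{theo}[Theorem \ref{T:H}]\label{T:int2}
For all irreducible representations $\tau$ of $G_n$ and $\tau'$ of $G_{n+kl}$,
$$\dim_\cc\Hom_{G_n\times G_{n+kl}}(\Omega_{n,l},\tau\boxtimes\tau')=
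\begin{cases}1&\text{if }\tau'\simeq\tau^\vee\chi_\pi\boxplus\pi_l,\\0&\text{otherwise.}\end{cases}$$
\end{theo}

When $\pi$ and $\tau$ are unitary, $\tau^\vee\chi_\pi\boxplus\pi_l=\tau^\vee\chi_\pi\times\pi_l$.
So Ito's conjecture is the unitary case of Theorem \ref{T:int2} for $k=2$ (Corollary \ref{C:ito}).

\begin{rem}
\begin{itemize}
\item For $k=2$, Ito proved that $\Hom(\pi_{n+l},\tau\boxtimes(\tau^\vee\chi_\pi\times\pi_l))\ne0$, and he proved Theorem \ref{T:int2} when $l=0$ and $\tau$ is supercuspidal \cite[Theorem 4.1, Proposition 3.1]{It}.
\item The analogue for $k=1$ is M\'inguez's type II Howe duality \cite{Mi}.
Droschl \cite{Dr} gave another proof of it and determined the local Miyawaki lifts in the Hilbert--Siegel case.
\item The module $\Omega_{n,l}$ is a general linear counterpart of the Fourier coefficients that Ginzburg and Soudry \cite{GS} attached to classical groups.
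Hou \cite{Ho} computed the local lifts for those coefficients outside a finite set of exceptional parameters.
Theorem \ref{T:int2} has no exceptional set.
\end{itemize}
\end{rem}

Both theorems come from a filtration of the Jacquet modules of $\Omega_{n,l}$, modelled on those of Kudla \cite{Ku} and M\'inguez \cite{Mi}.
We construct it by root exchange \cite{GRS,GGS,LM}.
As in \cite{GK,Ho}, the wave-front set eliminates unwanted terms, and the remaining boundary terms are studied through their central exponents.
The decisive point is a sharp bound on these exponents (Lemma \ref{L:exp}).
It allows every discrete factor of $\tau$ to be removed from either the left or the right, so that the big lift of $\tau$ is a quotient of a standard module.
This fact gives Theorem \ref{T:int2}, and it also shows that no pole of the zeta integrals is lost on passing from an induced representation to its Langlands constituent.

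The paper is arranged as follows.
In \S\ref{S:pre} we recall Speh representations and compare their models.
In \S\ref{S:zeta} we prove Theorem \ref{T:int1}, postponing one proposition.
In \S\ref{S:fil} we construct the filtration and prove that proposition, using only \S\ref{S:pre}.
In \S\ref{S:gen} we prove Theorem \ref{T:int2}.

\section{Preliminaries}\label{S:pre}

\subsection{Notation}
The field $F$ has characteristic zero, and all representations are smooth.
We put $R=\cc[q^{-s},q^s]$, $\nu=|\det|$ and $\tau\chi=\tau\otimes(\chi\circ\det)$.
Let $P_{(a,c)}=M_{(a,c)}U_{(a,c)}$ be the block upper triangular parabolic subgroup of $G_{a+c}$.
Parabolic induction ($\Ind$ or $\times$) and the Jacquet functor $r_{(a,c)}$ are normalized, while $\ind$ denotes unnormalized compact induction.
If $h$ normalizes a space of matrices $\mathfrak n$, we put $\delta_{\mathfrak n}(h)=|\det \mathrm{Ad}(h)|_{\mathfrak n}|$, and we use the same notation for the group $1+\mathfrak n$.
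Let $g^\iota={}^tg^{-1}$.
Then $\tau^\iota\simeq\tau^\vee$ for irreducible $\tau$, and $(\tau_1\times\tau_2)^\iota\simeq\tau_2^\iota\times\tau_1^\iota$.

A representation $\sigma$ is \emph{discrete} if it is irreducible and essentially square-integrable.
Its exponent $e(\sigma)$ is the real number for which $\sigma\nu^{-e(\sigma)}$ is unitary.
A nonzero proper Jacquet module of $\sigma$ has the form $\sigma'\boxtimes\sigma''$ with $\sigma',\sigma''$ discrete and
\begin{equation}\label{E:cas}
e(\sigma')>e(\sigma)>e(\sigma'').
\end{equation}
A product of discrete representations is \emph{standard} if its exponents weakly decrease, and \emph{costandard} if they weakly increase.
Each irreducible $\tau$ is the unique irreducible quotient of a standard module $\Sigma(\tau)$, in which it occurs once.
Hence $\mathrm{End}(\Sigma(\tau))=\cc$, and $\tau$ is the socle of the costandard module $\Sigma(\tau^\vee)^\vee$.
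The discrete factors of $\Sigma(\tau_1\boxplus\tau_2)$ are those of $\Sigma(\tau_1)$ together with those of $\Sigma(\tau_2)$, and $\tau_1\boxplus\tau_2$ is a constituent of $\tau_1\times\tau_2$.

A representation of a vector group is the space of compactly supported sections of a sheaf on the dual group, whose stalks are the twisted coinvariants.
We use this description and its consequences from \cite{BZ76,BZ77} freely.

\subsection{Speh representations}\label{SS:sp}
Write $\pi=\sigma_1\times\dots\times\sigma_d$ with the $\sigma_i$ discrete.
That $\pi$ is approximately tempered means $e(\sigma_i)-e(\sigma_j)<1$ for all $i,j$.
Both main theorems are compatible with twisting $\pi$ by a power of $\nu$, so we assume from now on that
\begin{equation}\label{E:at}
|e(\sigma_i)|<\tfrac12\quad\text{for all } i.
\end{equation}
The same then holds for $\pi^\vee$. We put $e_\pi=e(\chi_\pi)=\sum_i\deg(\sigma_i)e(\sigma_i)$.

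The Speh representation $\pi_m=\Sp(\pi,m)$ is the Langlands quotient of $\pi\nu^{(m-1)/2}\times\pi\nu^{(m-3)/2}\times\dots\times\pi\nu^{-(m-1)/2}$, and $\pi_0$ is the trivial representation of $G_0$.
We need the following facts.
\begin{enumerate}
\item[(S1)] For discrete $\sigma,\sigma'$, the product $\Sp(\sigma,a)\times\Sp(\sigma',b)$ is irreducible if $|e(\sigma)-e(\sigma')|<1+|a-b|/2$.
A product of such Speh representations is irreducible if all the pairwise products are \cite[Theorems 1.1, 1.2]{Ta}.
Hence $\pi_m=\Sp(\sigma_1,m)\times\dots\times\Sp(\sigma_d,m)$, and $\sigma\times\pi_l\simeq\pi_l\times\sigma$ whenever $\sigma$ is discrete and $|e(\sigma)|\le l/2$.
\item[(S2)] $\pi_{a+c}$ embeds in $\pi_a\nu^{-c/2}\times\pi_c\nu^{a/2}$ and is a quotient of $\pi_c\nu^{a/2}\times\pi_a\nu^{-c/2}$ \cite[Remark 2.12]{LM}.
\item[(S3)] All the segments in the Zelevinsky multisegment of $\pi_m$ have length $m$ \cite[\S2]{LM}.
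So the $k$-th derivative of $\pi_m$ is $\pi_{m-1}\nu^{-1/2}$ \cite[Theorem 8.1]{Ze}, and its wave-front set is the closure of the orbit $(k^m)$ \cite[II.2]{MW}.
\end{enumerate}

\begin{lemm}\label{L:exp}
Let $1\le b\le m$.
Suppose that the center of $G_{(k-1)b}$ acts by a character of absolute value $|\cdot|^x$ on an irreducible subquotient of $r_{(km-(k-1)b,(k-1)b)}(\pi_m)$.
Then
$$\frac xb<e_\pi+\frac{(k-1)(m-b)}2+\frac b2.$$
\end{lemm}
\begin{proof}
Put $y_i=(m+1)/2-i$.
By the geometric lemma, $x=\sum_{i=1}^m(x_i+j_iy_i)$, where $0\le j_i\le k$, $\sum_i j_i=(k-1)b$, and $x_i$ is an exponent of the center of $G_{j_i}$ on $r_{(k-j_i,j_i)}(\pi)$.
By \eqref{E:cas} and \eqref{E:at}, we have $x_i\le j_i/2$ and $x_i\le e_\pi+(k-j_i)/2$, and the second inequality is strict if $j_i<k$.
Put $y=m/2-b=y_b-\frac12=y_{b+1}+\frac12$.
Then
$$x_i+j_iy_i\le e_\pi+ky_i-(k-j_i)y\quad(i\le b),\qquad x_i+j_iy_i\le j_iy\quad(i>b).$$
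Some $i\le b$ has $j_i<k$, so summation gives $x<be_\pi+kb(m-b)/2-by$, which is the assertion.
\end{proof}

\subsection{The models}\label{SS:mod}
A \emph{datum} $(V,\xi)$ is a finite-dimensional graded space $V=\bigoplus_{i\ge1}V_i$ with an endomorphism $\xi$ such that $\xi V_i\subset V_{i+1}$.
We call $V_i$ the $i$-th level.
Put $\mathfrak g_j=\{x\in\mathrm{End}(V)\mid xV_i\subset V_{i-j}\text{ for all }i\}$ and $N=1+\bigoplus_{j\ge1}\mathfrak g_j$.
Then $\psi_\xi(1+x)=\psi(\tr\xi x)$ is a character of $N$.
For a representation $\Pi$ of $\GL(V)$, put
$$J_{V,\xi}(\Pi)=\delta_N^{-1/2}\otimes\Pi_{N,\psi_\xi}.$$
This functor is exact, and the graded automorphisms of $V$ that commute with $\xi$ act on it.
We omit $\xi$ when it is clear.
The \emph{string} $[i,j]^n$ is the datum with $F^n$ in each of the levels $i,\dots,j$, where $\xi$ is the identity between consecutive levels.
The group $G_n$ acts on it diagonally.
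We use two further facts.
\begin{enumerate}
\item[(W1)] $J_{[1,k]^n}(\pi_n)$ is one-dimensional, and $G_n$ acts on it by $\chi_\pi\circ\det$ \cite[Theorem 4, Lemma 12]{CFGK}; see also \cite[Theorem 3.1]{LM}.
The resulting functional $\lambda$ on $\pi_n$ defines the Shalika model.
\item[(W2)] Let $\Pi$ have finite length.
If $J_{V,\xi}(\Pi)\ne0$, then $\xi$ lies in the (closed) wave-front set of $\Pi$.
Conversely, if the orbit $(j^n)$ lies in this set, then its generalized Whittaker quotient $J_{[1,j]^n}(\Pi)$ is nonzero \cite{MW,GGS}.
\end{enumerate}
Call $\Pi$ \emph{small} if $J_{V,\xi}(\Pi)=0$ for all data with $\xi^k\neq0$.
By (S3) and (W2), $\pi_m$ is small.
If $\Pi$ is small, then $r_{(a,c)}(\Pi)$ is small as a representation of $G_c$: place $F^a$ in a level preceding those of a given datum on $F^c$.

Let $V=V^1\oplus V^2$ be a direct sum of data, and let $V[t]$ be obtained by raising the levels of $V^2$ by $t$.
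With respect to the grading of $V$, put
$$\fx_j=\Hom(V^1,V^2)\cap\mathfrak g_j,\qquad \fy_j=\Hom(V^2,V^1)\cap\mathfrak g_j,\qquad \fz_t=\{y\in\fy_{-t}\mid[\xi,y]=0\}.$$
Put $Z_t=1+\fz_t$ and $\fz=\bigoplus_{t\ge0}\fz_t$.
The annihilator of $\fz_t$ in $\fx_t$ under the trace form is $[\xi,\fx_{t+1}]$.
Let $H$ be the group of graded elements of $\GL(V^1)\times\GL(V^2)$ that commute with $\xi$.

\begin{lemm}\label{L:step}
Assume that $\mathrm{ad}\,\xi$ is injective on $\fx_1$, and let $\eta\in\fx_0$.
There is an isomorphism
$$J_{V,\xi}(\Pi)_{Z_0,\psi_\eta}\simeq\delta_{\fz_0}^{1/2}\otimes J_{V[1],\xi+\eta}(\Pi),$$
natural in $\Pi$ and equivariant for the centralizer of $\eta$ in $H$.
\end{lemm}
\begin{proof}
Let $N[1]$ be the unipotent group of $V[1]$, and put $N_0=N\cap N[1]$, $X=1+\fx_1$ and $Y=1+\fy_0$.
Then $N=N_0X$ and $N[1]=N_0Y$.
Both $X$ and $Y$ normalize $N_0$ and $\psi_\xi|_{N_0}$, and $\psi_{\xi+\eta}$ restricts to $\psi_\xi$ on $N_0$ and to $\psi_\eta$ on $Y$.
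The commutator of $1+x\in X$ and $1+y\in Y$ lies in $N_0$, where $\psi_\xi$ takes on it the value $\psi(\tr[\xi,x]y)$.
By assumption this is a perfect pairing between $X$ and $Y/Z_0$.

Let $\mathcal E$ be the space of $(N_0Z_0,\psi_\xi\psi_\eta)$-coinvariants of $\Pi$.
After twisting the action of $Y$ by $\psi_\eta^{-1}$, it is a representation of the Heisenberg group of $X\times Y/Z_0$.
By the Stone--von Neumann theorem, $v\mapsto\int_Xxv\,dx$ induces an isomorphism $\mathcal E_X\simeq\delta_X\otimes\mathcal E_{Y,\psi_\eta}$.
This is the usual root exchange; the integrand has compact support in $\mathcal E_{Y,\psi_\eta}$.
Finally $\delta_N=\delta_{N_0}\delta_X$, $\delta_{N[1]}=\delta_{N_0}\delta_Y$ and $\delta_X\delta_Y=\delta_{\fz_0}$, which gives the stated twist.
\end{proof}

\begin{lemm}\label{L:split}
Assume that $\xi V^1_i=V^1_{i+1}$ for all $i\ge1$.
\begin{enumerate}
\item[(i)] There is a natural $H$-equivariant surjection
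$$J_{V}(\Pi)_{Z_0}\longrightarrow\delta_\fz^{1/2}\otimes(J_{V^1}\boxtimes J_{V^2})\bigl(r_{(\dim V^1,\dim V^2)}(\Pi)\bigr).$$
\item[(ii)] Assume also that $\Pi$ is small, that $V_i^2=0$ for $i>k$, and that $\xi$ is injective on $V_i^2$ for $i<k$.
Then $Z_0$ acts trivially on $J_V(\Pi)$, and the map in (i) is an isomorphism.
\end{enumerate}
\end{lemm}
\begin{proof}
An element of $\fx_{t+1}$ with $t\ge0$ kills $V_1^1$, so it is zero if it commutes with $\xi$.
Thus Lemma \ref{L:step} applies to each $V[t]$ and gives $J_{V[t]}(\Pi)_{Z_t}\simeq\delta_{\fz_t}^{1/2}\otimes J_{V[t+1]}(\Pi)$.
For large $t$, the module $J_{V[t]}(\Pi)$ is $(J_{V^1}\boxtimes J_{V^2})(r(\Pi))$. This proves (i).

For (ii), we show that $Z_t$ acts trivially on $J_{V[t]}(\Pi)$ for every $t\ge0$.
It is enough that the coinvariants vanish for each nontrivial character of $Z_t$.
Such a character is $\psi_\eta$ with $\eta\in\fx_t$ and $\eta\notin[\xi,\fx_{t+1}]$.
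By Lemma \ref{L:step} and smallness, it suffices to prove $(\xi+\eta)^k\ne0$.

Suppose that $(\xi+\eta)^k=0$.
For $v\in V_1^1$ and $j\ge0$, write $(\xi+\eta)^jv=\xi^jv+x_j(v)$ with $x_j(v)\in V^2_{j-t}$.
We claim that $\xi^jv=0$ implies $x_j(v)=0$.
This is clear if $j\ge k$.
If $j<k$, then $\xi^{k-j}x_j(v)=(\xi+\eta)^kv=0$, and $\xi^{k-j}$ is injective on $V^2_{j-t}$.
Hence $x(\xi^jv)=x_j(v)$ defines an element $x\in\fx_{t+1}$.
It satisfies $x\xi=\xi x+\eta$, which contradicts the choice of $\eta$.
\end{proof}

\begin{lemm}\label{L:open}
For $0\le c\le m$, applying $J_{[1,k]^c}$ to the second factor of $r_{(k(m-c),kc)}(\pi_m)$ gives the representation
$$\pi_{m-c}\nu^{-c/2}\boxtimes(\chi_\pi\circ\det)\nu^{k(m-c)/2}$$
of $G_{k(m-c)}\times G_c$.
\end{lemm}
\begin{proof}
Apply Lemma \ref{L:split}(ii) to the second factor, with $V^1=[1,k]^{c-1}$ and $V^2=[1,k]^1$.
By naturality, the module in question is isomorphic over $G_{k(m-c)}$ to the one obtained from the $k$-th derivative of $\pi_m$ with $c-1$ in place of $c$.
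By (S3) and induction, it is $\pi_{m-c}\nu^{-c/2}$ over $G_{k(m-c)}$.
By (S2) and (W1), it surjects onto the stated representation, so the two are isomorphic.
\end{proof}

For $n,l\ge0$, put $m=n+l$ and $n'=n+kl$.
Let $V=V'\oplus T$, where $V'=[1,1]^{n'}$ and $T=[1,k-1]^n$.
The module of the introduction is
$$\Omega_{n,l}=\Omega_{n,l}(\pi)=J_V(\pi_m).$$
Besides $G_n\times G_{n'}$, the vector group $1+\Hom(T_1,V')$ acts on it.
Note that $\Omega_{0,l}=\pi_l$.
For a representation $\tau$ of $G_n$ of finite length, define the big lift
$$\Theta_l(\tau)=(\Omega_{n,l}\otimes\tau^\vee)_{G_n}.$$
For every representation $\tau'$ of $G_{n'}$ we have
\begin{equation}\label{E:hom}
\Hom_{G_{n'}}(\Theta_l(\tau),\tau')\simeq\Hom_{G_n\times G_{n'}}(\Omega_{n,l},\tau\boxtimes\tau').
\end{equation}
If $\tau\subset I$, then $\Theta_l(\tau)$ is a quotient of $\Theta_l(I)$.

\begin{lemm}\label{L:sym}
There is a linear bijection $\cF:\Omega_{n,l}(\pi)\to\Omega_{n,l}(\pi^\vee)$ such that $\cF\circ(g,g')=(g^\iota,g'^\iota)\circ\cF$.
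\end{lemm}
\begin{proof}
Apply Lemma \ref{L:step} $k-2$ times with $V^1=T$ and $V^2=V'$, so as to move $V'$ to level $k-1$.
Each time $\fz_0=0$, because $\xi$ is injective on $T_i$ for $i<k-1$.
Now apply $\iota$.
It replaces $\pi_m$ by $(\pi^\vee)_m$, the level $i$ by the level $k-i$, and $\xi$ by $-{}^t\xi$.
The resulting datum is isomorphic to $V'\oplus T$ by a map commuting with $G_n\times G_{n'}$.
\end{proof}

\section{The local zeta integral}\label{S:zeta}

\subsection{The main results}
In this section $l=0$ and $n\ge1$.
We write $\Omega_n=\Omega_{n,0}$, and we denote by $G$ and $G'$ the copies of $G_n$ acting on $T$ and $V'$ respectively.
The Shalika functional $\lambda$ factors through $\Omega_n$.
For $w\in\Omega_n$ and $g\in G_n$, put $\Phi_w(g)=\lambda((1,g)w)$.
If $W$ is the Shalika function of a vector lifting $w$, then $\Phi_w(g)=W(\diag(g,1))|\det g|^{-(k-2)n/2}$.
So the zeta integral of the introduction is
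$$Z(w,s,f)=\int_{G_n}\Phi_w(g)f(g)|\det g|^{s-\frac12}dg.$$
For $(h,h')\in G\times G'$ and $y\in\Hom(T_1,V')=\mathrm M_n(F)$, we have
\begin{equation}\label{E:phi}
\Phi_{(h,h')w}(g)=\chi_\pi(\det h)\Phi_w(h^{-1}gh'),\qquad\Phi_{(1+y)w}(g)=\psi(\tr gy)\Phi_w(g).
\end{equation}
Regard $\Omega_n$ as the space of compactly supported sections of a sheaf on $\Hom(V',T_1)=\mathrm M_n(F)$.
By (W1), the stalks over $G_n$ are one-dimensional, and $\Phi_w$ is the restriction of the section $w$ to $G_n$.
The sections supported in $G_n$ form a submodule $\Omega_n^0$, which $w\mapsto\Phi_w$ identifies with $C_c^\infty(G_n)$.
Put $\cS_n=\{\Phi_w\mid w\in\Omega_n\}$.

Let $\mathcal A$ be the class of nonzero subquotients of products of irreducible supercuspidal representations.
For a representation $\tau\in\mathcal A$ of $G_n$, let $\mathcal I(\tau)$ be the span of the integrals $Z(w,s,f)$, where $f$ runs over the matrix coefficients of $\tau$.

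\begin{theo}\label{T:L}
Let $\tau,\tau_1,\tau_2\in\mathcal A$.
\begin{enumerate}
\item[(i)] The integrals converge absolutely for large $\mathrm{Re}(s)$, and $\mathcal I(\tau)=L(\pi;s,\tau)R$, where $L(\pi;s,\tau)^{-1}$ is a polynomial in $q^{-s}$ with constant term $1$.
\item[(ii)] $L(\pi;s,\tau_1\times\tau_2)=L(\pi;s,\tau_1)L(\pi;s,\tau_2)$.
\item[(iii)] If $\tau$ is irreducible, then $L(\pi;s,\tau)=L(s,\pi\times\tau)$.
\end{enumerate}
\end{theo}

Part (i) is essentially in \cite{CFK}; we obtain it again along the way.
The proof of the theorem uses the following proposition, which is proved in \S\ref{SS:pf}.

\begin{prop}\label{P:key}
\begin{enumerate}
\item[(i)] If $I$ is costandard, then $\Theta_0(I)$ is a quotient of $I^\vee\chi_\pi$.
\item[(ii)] If $\sigma$ is discrete and $e(\sigma)\ge e_\pi$, then $\Hom_G(\Omega_n/\Omega_n^0,\sigma)=0$.
\item[(iii)] The kernel of the map from $\Omega_n/\Omega_n^0$ onto the stalk at $0$ has a finite filtration whose graded pieces are parabolically induced from proper Levi subgroups of $G'$.
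\end{enumerate}
\end{prop}

We first dispose of convergence.

\begin{lemm}\label{L:conv}
Each $\Phi_w$ vanishes outside a compact subset of $\mathrm M_n(F)$ and is $O(|\det g|^{-D})$ for some $D$ independent of $w$.
\end{lemm}
\begin{proof}
The statement on the support follows from \eqref{E:phi}.
Let $v\in\pi_n$ lift $w$, and let $g$ stay in a compact subset of $\mathrm M_n(F)$.
Then $v_g=\diag(g,1)v$ is fixed by open compact subgroups of ${}^tU_{(n,(k-1)n)}$ and of $G_{(k-1)n}$ that do not depend on $g$.
Moreover, $\lambda$ is equivariant under $U_{(n,(k-1)n)}$ and the diagonal $G_n$.
By the Iwahori decomposition, $\lambda(\kappa v_g)=\lambda(v_g)$ for all $\kappa$ in a fixed small congruence subgroup.
So $\lambda(v_g)$ agrees with a matrix coefficient of $\pi_n$, and these have moderate growth with a uniform exponent.
\end{proof}

(A bound on the whole Levi subgroup is given in \cite{Ka}.)
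Thus all the integrals in this section converge absolutely for large $\mathrm{Re}(s)$.
By \eqref{E:phi}, $\mathcal I(\tau)$ is an $R$-module, and it contains $1$ because $\cS_n\supset C_c^\infty(G_n)$.

\subsection{The induced case}
Let $n=a+c$ with $a,c\ge1$, and write $P=MU$ for $P_{(a,c)}$.
For $\Phi\in\cS_n$, define a function on $M$ by
$$\Phi^P(h)=\delta_U(h)^{-1/2}\int_U\Phi(uh)\,du.$$

\begin{prop}\label{P:ct}
The map $\Phi\mapsto\Phi^P$ sends $\cS_n$ onto $\cS_a\otimes\cS_c$.
\end{prop}
\begin{proof}
Write $V'=V'_A\oplus V'_B$ and $T=A\oplus B$ according to $n=a+c$.
Apply Lemma \ref{L:split}(i) with $V^1=V_A'\oplus A$ and $V^2=V'_B\oplus B$, and then use (S2).
We obtain a surjection $p:\Omega_n\to\Omega_a\otimes\Omega_c$, which is $H$-equivariant up to a character.
Here
$$\fz\simeq\Hom(V_B',V_A'\oplus A_{k-1})\oplus\Hom(B_1,V^1).$$
On $\diag(h_1,h_2)\in M\subset G'$, the factor $\delta_\fz^{1/2}$ equals $|\det h_1|^c|\det h_2|^{-a}$, and (S2) contributes $|\det h_1|^{-c/2}|\det h_2|^{a/2}$.
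Hence $p((1,h)w)=\delta_U(h)^{1/2}\,h\,p(w)$ for $h\in M$.

Consider the nonzero functional $\mu=(\lambda\otimes\lambda)\circ p$.
It is invariant under $U\subset G'$ and under $1+\Hom(B_1,V'_A)$, since both groups lie in $Z_0$.
It transforms by $\psi\circ\tr$ under $1+\Hom(A_1,V_A')$ and under $1+\Hom(B_1,V'_B)$, since these groups lie in $H$.
The last three conditions say that $\mu$ is supported on the closed subset $U$ of $\mathrm M_n(F)$.
This subset is contained in $G_n$, so $\mu(w)$ depends only on $\Phi_w|_U\in C_c^\infty(U)$.
By the first condition, $\mu(w)=\gamma\int_U\Phi_w(u)du$ with $\gamma\ne0$.
Replacing $w$ by $(1,h)w$, we see that $\gamma\Phi_w^P$ is the function on $M$ attached to $p(w)$.
Since $p$ is surjective, the proposition follows.
\end{proof}

\begin{cor}\label{C:prod}
$\mathcal I(\tau_1\times\tau_2)=\mathcal I(\tau_1)\mathcal I(\tau_2)$.
\end{cor}
\begin{proof}
We argue as in \cite[\S3]{GJ} and \cite[\S2.3]{It}.
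Let $K$ be the standard maximal compact subgroup of $G_n$.
Take $v\in\tau_1\times\tau_2$ and $v^\vee\in\tau_1^\vee\times\tau_2^\vee$, and put $f(g)=\int_K\langle v(\kappa g),v^\vee(\kappa)\rangle d\kappa$.
The Iwasawa decomposition gives
$$Z(w,s,f)=\int_{K\times K}\int_M\Phi_w(\kappa^{-1}\,\cdot\,\kappa')^P(h)\,\langle(\tau_1\boxtimes\tau_2)(h)v(\kappa'),v^\vee(\kappa)\rangle|\det h|^{s-\frac12}dh\,d\kappa\,d\kappa'.$$
The outer integral is a finite sum, so Proposition \ref{P:ct} gives the inclusion $\subset$.

Conversely, choose $w$ so that $\Phi_w^P$ is a given element of $\cS_a\otimes\cS_c$.
Let $K_0\subset K$ be a small open subgroup under which $\Phi_w$ is bi-invariant.
Take $v,v^\vee$ right $K_0$-invariant, supported in $PK_0$, and with prescribed values at $1$.
The displayed integral is then a positive multiple of its inner integral at $\kappa=\kappa'=1$.
This gives the inclusion $\supset$.
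\end{proof}

\subsection{The supercuspidal case}

\begin{prop}\label{P:sc}
If $\tau$ is irreducible and supercuspidal, then $\mathcal I(\tau)=L(s,\pi\times\tau)R$.
\end{prop}
\begin{proof}
Let $\rho_i$ be the supercuspidal representation of largest exponent in the support of $\sigma_i$, and put $Q=L(s,\pi\times\tau)^{-1}$.
By \cite[\S\S8--9]{JPSS}, the order of $Q$ at $s_0$ is the number $d(s_0)$ of indices $i$ with $\tau\nu^{s_0}\simeq\rho_i^\vee$.
By \eqref{E:at}, the zeros of $Q$ lie in $\mathrm{Re}(s)<\frac12-e(\tau)$.
Likewise, those of $\tilde Q=L(1-s,\pi^\vee\times\tau^\vee)^{-1}$ lie in $\mathrm{Re}(s)>\frac12-e(\tau)$.
Thus $Q$ and $\tilde Q$ are coprime in $R$.

Let $G'$ act on $\tau\otimes R$ by $\tau(g)\otimes|\det g|^{s-1/2}$.
For a representation $X$ of $G'$, consider the $R$-module
$$\cH(X)=(X\otimes\tau\otimes R)_{G'}\simeq(X\otimes\tau)_{G^1},\qquad G^1=\{g\in G'\mid|\det g|=1\}.$$
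Since $\tau|_{G^1}$ is a compact representation, $\cH$ is exact and kills representations induced from proper Levi subgroups.
For irreducible $X$, the module $\cH(X)$ is the direct sum of the $R/\mathfrak m_{s_0}$ over those points $s_0$ (modulo $2\pi i/\log q$) with $\tau\nu^{s_0-1/2}\simeq X^\vee$.
Here $\mathfrak m_{s_0}$ is the maximal ideal at $s_0$.
Put $\cH_n=\cH(\Omega_n)$ and $\cH_n^0=\cH(\Omega_n^0)$. These are $R[G]$-modules.

We compute $\cH_n/\cH_n^0$.
By Proposition \ref{P:key}(iii), it is obtained by applying $\cH$ to the stalk at $0$.
By definition, and up to a character of $G$, this stalk is
$$\nu^{n/2}\otimes J_{[1,k-1]^n}\bigl(r_{(n,(k-1)n)}(\pi_n)\bigr),$$
where $\nu^{n/2}$ is a character of $G'$ and $J$ is applied to the second factor.
We use (S1), the geometric lemma, and the formula for Jacquet modules of ladder representations \cite{KL}.
They show that the part of $r_{(n,(k-1)n)}(\pi_n)$ that is supercuspidal in the first factor is filtered by the representations
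$$\rho_i\nu^{-(n-1)/2}\boxtimes D_i\qquad(\deg\rho_i=n).$$
Here $D_i$ is obtained from $\prod_j\Sp(\sigma_j,n)$ by replacing the $i$-th factor with the socle of
$$\sigma_i^-\nu^{-(n-1)/2}\times\sigma_i\nu^{-(n-3)/2}\times\dots\times\sigma_i\nu^{(n-1)/2},$$
where $\rho_i\boxtimes\sigma_i^-$ is the Jacquet module of $\sigma_i$.
By the geometric lemma again, the Jacquet module of $D_i$ of type $(k-n,k,\dots,k)$ has a generic subquotient.
So the wave-front set of $D_i$ contains the orbit $(k^{n-1},k-n)$, and hence also $((k-1)^n)$.
By (W2), $J_{[1,k-1]^n}(D_i)\neq0$.
It follows that $\cH_n/\cH_n^0$ has a finite filtration by $R[G]$-modules with nonzero graded pieces, each killed by a maximal ideal of $R$, and that $\mathfrak m_{s_0}$ occurs exactly $d(s_0)$ times.
In particular $Q\cH_n\subset\cH_n^0$.

The integral $\int\Phi_w(g)\tau(g)v|\det g|^{s-1/2}dg$ defines an $R$-linear map $\mathcal Z$ on $\cH_n$, which sends $\cH_n^0$ isomorphically onto $\tau\otimes R$.
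Therefore $\mathcal Z(\cH_n)\subset\tau\otimes Q^{-1}R$.
The image is stable under $\tau(G)\otimes1$, so it equals $\tau\otimes\mathcal I(\tau)$, and $\mathcal I(\tau)\subset Q^{-1}R$.

We claim that $\mathcal Z$ is injective.
Its kernel meets $\cH^0_n$ trivially, so it is killed by $Q$.
Apply the preceding discussion to $\pi^\vee$ and $\tau^\iota$, and use Lemma \ref{L:sym}.
This gives a second torsion-free submodule of $\cH_n$, with quotient killed by $\tilde Q$.
The kernel is torsion, so it meets this submodule trivially and is killed by $\tilde Q$ as well.
Since $Q$ and $\tilde Q$ are coprime, the kernel is zero.

Thus $\cH_n/\cH_n^0\simeq\tau\otimes(\mathcal I(\tau)/R)$.
The length of its $\mathfrak m_{s_0}$-primary part as an $R[G]$-module is the order of the pole of $\mathcal I(\tau)$ at $s_0$.
By the filtration above, this length is at least $d(s_0)$.
Hence $\mathcal I(\tau)=Q^{-1}R$.
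\end{proof}

\begin{proof}[Proof of Theorem \ref{T:L}(i), (ii)]
The matrix coefficients of $\tau\in\mathcal A$ are matrix coefficients of a product of supercuspidal representations.
By Corollary \ref{C:prod} and Proposition \ref{P:sc}, $\mathcal I(\tau)$ is a fractional ideal containing $1$.
This proves (i), and (ii) is then Corollary \ref{C:prod}.
\end{proof}

\subsection{The functional equation}
For $\tau\in\mathcal A$, put $\tau_s=\tau\nu^{s-1/2}$ and
$$B_s(w,v,v^\vee)=Z(w,s,\langle\tau(\cdot)v,v^\vee\rangle)/L(\pi;s,\tau).$$
By \eqref{E:phi} and the definition of the L-factor, for every $s\in\cc$ this form defines a nonzero element
\begin{equation}\label{E:B}
B_s\in\Hom_{G\times G'}(\Omega_n,\tau_s\chi_\pi\boxtimes\tau_s^\vee),
\end{equation}
where $v$ is paired with the second factor.
For a function $f$ on $G_n$, put $f^\iota(g)=f(g^\iota)$.
Part (ii) of the next proposition is a form of the functional equation of \cite{CFK}.

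\begin{prop}\label{P:fe}
Let $I$ be a costandard module with socle $\tau$.
\begin{enumerate}
\item[(i)] $L(\pi;s,\tau)=L(\pi;s,I)$.
\item[(ii)] There is a unit $\epsilon\in R^\times$ such that, for all $w$ and all matrix coefficients $f$ of $I$,
$$\frac{Z(\cF w,1-s,f^\iota)}{L(\pi^\vee;1-s,I^\iota)}=\epsilon\,\frac{Z(w,s,f)}{L(\pi;s,I)}.$$
\end{enumerate}
\end{prop}
\begin{proof}
Fix $s$.
By \eqref{E:hom}, the space in \eqref{E:B} for $I$ is $\Hom_{G'}(\Theta_0(I_s\chi_\pi),I_s^\vee)$.
By Proposition \ref{P:key}(i), $\Theta_0(I_s\chi_\pi)$ is a quotient of the standard module $I_s^\vee$, whose endomorphisms are scalars.
So this space is spanned by $B_s$, and $B_s:\Theta_0(I_s\chi_\pi)\to I_s^\vee$ is surjective.

In particular, $B_s(w,v,v^\vee)\ne0$ for some $w$, $v^\vee$ and some $v\in\tau$.
The corresponding coefficient of $I$ is a coefficient of $\tau$.
Hence $L(\pi;s,\tau)/L(\pi;s,I)\in R$ vanishes nowhere, which proves (i).

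By \eqref{E:phi} and Lemma \ref{L:sym}, the left-hand side in (ii) defines another nonzero element of the same one-dimensional space.
It therefore equals $\epsilon(s)B_s$ with $\epsilon(s)\ne0$ for all $s$.
Evaluating on a finite sum of vectors on which $B_s$ is identically $1$, we get $\epsilon\in R$.
So $\epsilon$ is a unit.
\end{proof}

\subsection{The proof of Theorem \ref{T:L}(iii)}
First let $\tau=\sigma$ be discrete. After a twist we may assume $e(\sigma)=0$.
Suppose that $L(\pi;s,\sigma)$ has a pole at $s_0$.
The zeta integrals are entire on $\Omega_n^0$, so $B_{s_0}$ vanishes there, and $\Hom_G(\Omega_n/\Omega_n^0,\sigma_{s_0}\chi_\pi)\neq0$.
By Proposition \ref{P:key}(ii), $\mathrm{Re}(s_0)<\frac12$.
In the same way, the poles of $L(\pi^\vee;1-s,\sigma^\vee)$ lie in $\mathrm{Re}(s)>\frac12$.
By \eqref{E:at} and \cite[\S8]{JPSS}, the poles of $L(s,\pi\times\sigma)$ and $L(1-s,\pi^\vee\times\sigma^\vee)$ lie in the same two half-planes, respectively.

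Write $\sigma$ as a quotient of a costandard product $I=\varrho_1\times\dots\times\varrho_a$ of supercuspidal representations.
Apply Proposition \ref{P:fe}(ii) for $I$ to the matrix coefficients of $\sigma$.
Writing $\sim$ for equality up to $R^\times$, we get
$$\frac{L(\pi^\vee;1-s,\sigma^\vee)}{L(\pi;s,\sigma)}\sim\frac{L(\pi^\vee;1-s,I^\iota)}{L(\pi;s,I)}=\prod_j\frac{L(1-s,\pi^\vee\times\varrho_j^\vee)}{L(s,\pi\times\varrho_j)}\sim\frac{L(1-s,\pi^\vee\times\sigma^\vee)}{L(s,\pi\times\sigma)}.$$
The middle equality follows from Theorem \ref{T:L}(ii) and Proposition \ref{P:sc}.
The last relation is the multiplicativity of the Rankin--Selberg $\gamma$-factor \cite[Theorem 3.1]{JPSS}.
Comparing zeros in $\mathrm{Re}(s)<\frac12$ gives $L(\pi;s,\sigma)=L(s,\pi\times\sigma)$.

Now let $\tau$ be any irreducible representation.
It is the socle of a costandard module $\tau_1\times\dots\times\tau_t$ with the $\tau_i$ discrete.
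By Proposition \ref{P:fe}(i), Theorem \ref{T:L}(ii) and the discrete case,
$$L(\pi;s,\tau)=\prod_iL(\pi;s,\tau_i)=\prod_iL(s,\pi\times\tau_i).$$
The last product is $L(s,\pi\times\tau)$ by \cite[\S9]{JPSS}. \qed

\section{The filtration}\label{S:fil}

In this section $l\ge0$ is arbitrary, $m=n+l$ and $n'=n+kl$.

\subsection{The Jacquet modules of $\Omega_{n,l}$}

\begin{prop}\label{P:fil}
Let $n=a+c$ with $a\ge0$ and $c\ge1$, and let $\cM=r_{(a,c)}(\Omega_{n,l})$ be the Jacquet module with respect to $G_n$.
Then $\cM$ has a filtration by $G_a\times G_c\times G_{n'}$-modules with graded pieces $\cM^c,\cM^{c-1},\dots,\cM^0$, where $\cM^c$ is a submodule, such that the following hold.
\begin{enumerate}
\item[(i)] Each $\cM^r$ is parabolically induced from $M_{(n'-r,r)}\subset G_{n'}$.
\item[(ii)] We have
$$\cM^c\simeq\Ind_{P_{(n'-c,c)}}^{G_{n'}}\bigl(\Omega_{a,l}\boxtimes\ind_{\Delta G_c}^{G_c\times G_c}(\chi_\pi\circ\det)\bigr).$$
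\item[(iii)] If $r<c$ and $\sigma$ is a discrete representation of $G_c$ with $e(\sigma)\ge e_\pi-l/2$, then $\Hom_{G_c}(\cM^r,\sigma)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $T=A\oplus B$ with $A=[1,k-1]^a$ and $B=[1,k-1]^c$.
The group $1+\Hom(B_1,V')$ commutes with $U_{(a,c)}\subset G_n$ and with $G_a$.
So $\cM$ is the space of compactly supported sections of a sheaf on $\Hom(V',B_1)$.
The stratification by rank gives a filtration with graded pieces
$$\cM^r=\ind_{S_x}^{G_c\times G_{n'}}\cM_x,$$
where $x$ has rank $r$, $S_x$ is its stabilizer, and $\cM_x$ is the stalk at $x$.
The piece $\cM^c$ belongs to the open stratum.
Put $b=c-r$.
Write $V'=V''\oplus C$ with $V''=\ker x$, and $B=B'\oplus B''$ as a sum of strings with $B'_1=x(C)$.

Apply Lemma \ref{L:step} with $V^1=V'\oplus A$, $V^2=B$ and $\eta=x$.
A map of degree $0$ from $B$ to $V'\oplus A$ that commutes with $\xi$ is determined by its restriction to $B_1$, which is arbitrary.
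Hence $Z_0=U_{(a,c)}\cdot(1+\Hom(B_1,V'))$.
The factor $\delta_{U_{(a,c)}}^{1/2}$ cancels the normalization of the Jacquet functor, and we obtain an isomorphism of $G_a\times S_x$-modules
\begin{equation}\label{E:stalk}
\cM_x\simeq\delta_{\Hom(B_1,V')}^{1/2}\otimes J_{\tilde V}(\pi_m).
\end{equation}
Here the datum $\tilde V=(V[1],\xi+x)$ is the direct sum of the four strings
$$V''=[1,1]^{n'-r},\qquad A=[1,k-1]^a,\qquad C\oplus B'=[1,k]^r,\qquad B''=[2,k]^b.$$

(i) Apply Lemma \ref{L:split}(ii) to $\tilde V$, with $V^1=V''\oplus A$ and $V^2=C\oplus B$.
The group $Z_0$ contains $1+\Hom(C,V'')$, which therefore acts trivially on $\cM_x$.
This group lies in $S_x$, and it is the unipotent radical of the stabilizer $P_{(n'-r,r)}$ of $V''$ in $G_{n'}$.
Since $S_x\subset G_c\times P_{(n'-r,r)}$, induction in stages proves (i).

(ii) Keep this decomposition and let $r=c$.
Then $S_x=(\GL(V'')\times\Delta G_c)\ltimes(1+\Hom(C,V''))$.
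The datum $V^1$ is the one defining $\Omega_{a,l}$, and $V^2=[1,k]^c$.
Restriction to $C$ identifies $\fz$ with $\Hom(C,V^1)$.
So for $h\in G_a\times\GL(V'')\subset\GL(V^1)$ and $g\in\Delta G_c$,
$$\delta_\fz(h,g)^{1/2}=|\det\nolimits_{V^1}h|^{c/2}|\det g|^{-k(m-c)/2}.$$
This cancels both twists in Lemma \ref{L:open}.
Hence $J_{\tilde V}(\pi_m)\simeq\Omega_{a,l}\boxtimes(\chi_\pi\circ\det)$.
On $S_x$, the character $\delta_{\Hom(B_1,V')}$ equals the modulus character of $P_{(n'-c,c)}$, so \eqref{E:stalk} gives (ii).

(iii) Let $b\ge1$.
This time apply Lemma \ref{L:split}(ii) to $\tilde V$ with $V^2=B''$, and with $V^1$ the sum of the other three strings.
Now $Z_0$ contains the unipotent radical of the stabilizer $P=P_{(r,b)}$ of $B'_1$ in $G_c$.
So this radical acts trivially on $\cM_x$, and as a representation of $G_c$,
$$\cM^r\simeq\Ind_P^{G_c}\Xi,\qquad\Xi=\delta_{U_{(r,b)}}^{-1/2}\otimes\ind_{S_x}^{P\times G_{n'}}\cM_x.$$
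The element $t_z=\diag(1_r,z1_b)$ of $G_c$ lies in $S_x$ and is central in $M_{(r,b)}$.
It acts on $\tilde V$ as the scalar $z$ on $V^2$ and trivially on $V^1$.
Restriction to the first space of the string $B''$, which lies in level $2$, identifies $\fz$ with $\Hom(F^b,\bigoplus_{i\ge2}V_i^1)$.
Therefore
$$\delta_\fz(t_z)=|z|^{-b((k-2)a+(k-1)r)},\qquad\delta_{\Hom(B_1,V')}(t_z)=|z|^{-bn'},\qquad\delta_{U_{(r,b)}}(t_z)=|z|^{-br}.$$
By \eqref{E:stalk} and Lemma \ref{L:split}(ii), the space $\Xi$ is a finite sum of generalized eigenspaces for the elements $t_z$.
The eigencharacters have absolute value $|z|^{b\alpha}$, where
$$\alpha=\frac\beta b-\frac{n'+(k-2)(a+r)}2=\frac\beta b-\frac{(k-1)(m-b)+l+b}2$$
and $\beta$ is an exponent of the center of $G_{(k-1)b}$ on $r_{(km-(k-1)b,(k-1)b)}(\pi_m)$.
By Lemma \ref{L:exp}, $\alpha<e_\pi-l/2\le e(\sigma)$.

On the other hand, duality and Frobenius reciprocity give
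$$\Hom_{G_c}(\cM^r,\sigma)\simeq\Hom_{G_c}(\sigma^\vee,\Ind_P^{G_c}\Xi^\vee)\simeq\Hom_{M_{(r,b)}}(r_{(r,b)}(\sigma^\vee),\Xi^\vee).$$
By \eqref{E:cas}, $t_z$ acts on $r_{(r,b)}(\sigma^\vee)$ by a character of absolute value $|z|^{b\alpha'}$ with $\alpha'\le-e(\sigma)<-\alpha$.
So the last space is zero.
\end{proof}

\begin{cor}\label{C:peel}
Let $\tau_1,\dots,\tau_t$ be discrete, and let $0\le j\le t$.
Suppose that $e(\tau_i)\le e_\pi+l/2$ for $i\le j$, and $e(\tau_i)\ge e_\pi-l/2$ for $i>j$.
Then $\Theta_l(\tau_1\times\dots\times\tau_t)$ is a quotient of
$$\tau_1^\vee\chi_\pi\times\dots\times\tau_j^\vee\chi_\pi\times\pi_l\times\tau_{j+1}^\vee\chi_\pi\times\dots\times\tau_t^\vee\chi_\pi.$$
\end{cor}
\begin{proof}
Let $\tau_0$ be a representation of $G_a$ of finite length, and let $\sigma$ be a discrete representation of $G_c$.
By \eqref{E:hom} and Frobenius reciprocity,
$$\Theta_l(\tau_0\times\sigma)\simeq(\cM\otimes(\tau_0^\vee\boxtimes\sigma^\vee))_{G_a\times G_c}.$$
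Suppose that $e(\sigma)\ge e_\pi-l/2$.
For $r<c$, the space $(\cM^r\otimes\sigma^\vee)_{G_c}$ is zero, because its linear dual is $\Hom_{G_c}(\cM^r,\sigma)$.
Coinvariants are right exact, so Proposition \ref{P:fil}(ii) gives a surjection
$$\Theta_l(\tau_0)\times\sigma^\vee\chi_\pi\longrightarrow\Theta_l(\tau_0\times\sigma).$$
Now suppose that $e(\sigma)\le e_\pi+l/2$.
Apply this result to $\pi^\vee$ and $\tau_0^\iota\times\sigma^\iota$, and use Lemma \ref{L:sym}.
We get a surjection
$$\sigma^\vee\chi_\pi\times\Theta_l(\tau_0)\longrightarrow\Theta_l(\sigma\times\tau_0).$$
The corollary follows by induction on $t$, since $\Omega_{0,l}=\pi_l$.
\end{proof}

\subsection{The proof of Proposition \ref{P:key}}\label{SS:pf}
For (i), write $I=\tau_1\times\dots\times\tau_t$, and apply Corollary \ref{C:peel} with $l=0$ and with $j$ the number of indices $i$ such that $e(\tau_i)\le e_\pi$.
For (ii) and (iii), take $l=a=0$ in Proposition \ref{P:fil}.
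Then $\cM=\Omega_n$, $\cM^n=\Omega_n^0$, and $\cM^0$ is the stalk at $0$.
So the two assertions follow from Proposition \ref{P:fil}(iii) and (i), respectively. \qed

\section{The general rank case}\label{S:gen}

For an irreducible representation $\tau$ of $G_n$, put $\theta_l(\tau)=\tau^\vee\chi_\pi\boxplus\pi_l$.
The map $\tau\mapsto\theta_l(\tau)$ is injective.

\begin{theo}\label{T:H}
The big lift $\Theta_l(\tau)$ is a nonzero quotient of the standard module $\Sigma(\theta_l(\tau))$.
Consequently, for an irreducible representation $\tau'$ of $G_{n+kl}$, the space
$$\Hom_{G_n\times G_{n+kl}}(\Omega_{n,l},\tau\boxtimes\tau')$$
has dimension one if $\tau'\simeq\theta_l(\tau)$, and is zero otherwise.
\end{theo}

To pass from Corollary \ref{C:peel} to a standard module, we need the following lemma.

\begin{lemm}\label{L:std}
Let $\mu_1\times\dots\times\mu_t$ be a standard module with irreducible quotient $\mu$, and let $0\le j\le t$.
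Suppose that $e(\mu_i)\ge-l/2$ for $i\le j$, and $e(\mu_i)\le l/2$ for $i>j$.
Then
$$\mu_1\times\dots\times\mu_j\times\pi_l\times\mu_{j+1}\times\dots\times\mu_t$$
is a quotient of $\Sigma(\mu\boxplus\pi_l)$.
\end{lemm}
\begin{proof}
We use induction on $l$. The case $l=0$ is trivial, so let $l\ge1$.
By (S1), the product does not depend on the choice of $j$ subject to the hypothesis.
So we may take $j$ to be the number of indices $i$ with $e(\mu_i)>l/2-1$.
By (S2), the product is then a quotient of
$$\bigl(\mu_1\times\dots\times\mu_j\times\pi\nu^{(l-1)/2}\bigr)\times\bigl(\pi_{l-1}\nu^{-1/2}\times\mu_{j+1}\times\dots\times\mu_t\bigr).$$
All discrete factors in the first bracket have exponent greater than $l/2-1$, and those of $\pi\nu^{(l-1)/2}$ have exponent less than $l/2$.
Hence two factors that are out of order have exponents differing by less than $1$, and they commute by (S1).
So the first bracket is isomorphic to a standard module.
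After a twist by $\nu^{1/2}$, the induction hypothesis applies to the second bracket with $j=0$.
That bracket is therefore a quotient of a standard module, whose exponents are at most $l/2-1$.
The product of these two standard modules is $\Sigma(\mu\boxplus\pi_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:H}]
Embed $\tau$ in a costandard module $\tau_1\times\dots\times\tau_t$, and let $j$ be the number of indices $i$ with $e(\tau_i)\le e_\pi$.
Apply Corollary \ref{C:peel}, and then Lemma \ref{L:std} with $\mu_i=\tau_i^\vee\chi_\pi$.
This shows that $\Theta_l(\tau)$ is a quotient of $\Sigma(\theta_l(\tau))$.

It remains to show that $\Theta_l(\tau)\ne0$.
Decompose the datum defining $\Omega_{n,l}$ as $V^1\oplus V^2$, where $V^1=[1,1]^{kl}\subset V'$ and $V^2$ is the datum defining $\Omega_n$.
By Lemma \ref{L:split}(i) and (S2), there is a $G_n$-equivariant surjection from $\Omega_{n,l}$ onto a twist of $\Omega_n$ by a power of $\nu$.
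By \eqref{E:B}, every irreducible representation of $G=G_n$ is a quotient of $\Omega_n$.
Hence $\Hom_{G_n}(\Omega_{n,l},\tau)\ne0$, and this space is the linear dual of $\Theta_l(\tau)$.

The last assertion follows from \eqref{E:hom}, since the only irreducible quotient of $\Sigma(\theta_l(\tau))$ is $\theta_l(\tau)$ and it occurs once.
\end{proof}

For $k=2$, every maximal Levi subgroup of $G_{2m}$ is conjugate to some $G_n\times G_{n+2l}$ with $n+l=m$.
So Theorem \ref{T:H} lists all the irreducible quotients of $\pi_m$ on all maximal Levi subgroups.
In particular, we obtain \cite[Conjecture 4.2]{It}.

\begin{cor}\label{C:ito}
Let $k=2$, and let $\pi$ and $\tau$ be unitary.
For every irreducible representation $\tau'$ of $G_{n+2l}$,
$$\dim_\cc\Hom_{G_n\times G_{n+2l}}(\pi_{n+l},\tau\boxtimes\tau')=
\begin{cases}1&\text{if }\tau'\simeq\tau^\vee\chi_\pi\times\pi_l,\\0&\text{otherwise.}\end{cases}$$
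\end{cor}
\begin{proof}
A unitary generic representation satisfies \eqref{E:at}, and its Speh representations are unitary.
By Bernstein's theorem \cite{Be}, $\tau^\vee\chi_\pi\times\pi_l$ is irreducible.
It therefore equals its constituent $\theta_l(\tau)$.
\end{proof}

\end{document}
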